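# RATIONAL SOLUTIONS OF THE DISCRETE PAINLEVÉ-II HIERARCHY AND THEIR τ FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all rational and algebraic solutions of every member of the discrete Painlevé II (d-P$_{\rm II}$) hierarchy. Such a solution exists if and only if the parameter is an integer. It is then unique, and we give its $\tau$ functions explicitly. For d-P$_{\rm II}$ itself we prove, for determinants of every size, the Casorati formula proposed by Satsuma, Kajiwara, Grammaticos, Hietarinta and Ramani. We find the nonlinear recursion for its entries, which they left open, and solve it by a generating function. The sign appearing in their formula can be replaced by a free parameter.

&nbsp;

The rational solutions of the continuous Painlevé equations are well understood. The second equation,
$$w''=2w^3+xw+\alpha, \tag{1}$$
has one precisely when $\alpha$ is an integer [1], and the higher members of its hierarchy have similar solutions [2]. The corresponding $\tau$ function can be written in two ways [3]. It is the Schur function of a staircase partition, and it is also a Hankel determinant $\det(a_{i+j})$ whose entries obey, after a scaling,
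$$a_0=x,\qquad a_k=a_{k-1}'+\sum_{i+j=k-2}a_ia_j. \tag{2}$$
The generating function of the $a_k$ is essentially the logarithmic derivative of the Airy function [4].

The discrete theory is less complete. Satsuma et al. [5] bilinearized d-P$_{\rm II}$ and computed its first polynomial $\tau$ functions. They observed that these fit a Casorati determinant with shifted, parity-dependent entries, and they listed $a_0,\dots,a_8$. They did not find the analog of (2), so the general determinant was neither defined nor proved. Kajiwara, Yamamoto and Ohta [6] later established the Schur function formula, with Laguerre polynomials as entries. It belongs to the theory of the rational solutions of P$_{\rm V}$ [7], and [8] gives a recent account. Staircase Schur functions with free parameters were studied as solutions of bilinear difference equations in [9]. A determinant with a quadratic recursion is known for the discrete Toda equation [10], but it is an ordinary Hankel determinant and differs from that of [5].

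To our knowledge the problem of [5] has remained open, and the rational solutions of the d-P$_{\rm II}$ hierarchy have not been classified. In this letter we settle both questions. The necessity of an integer parameter needs a different argument from the continuous case, where it follows by summing residues.

We begin with the hierarchy. We write $u=u(n)$, $\overline u=u(n+1)$, $\underline u=u(n-1)$, and use the associative operation $x\oplus y=(x+y)/(1+xy)$. The Schur recursions
$$X=u\oplus\lambda\overline X,\qquad Y=u\oplus\lambda\underline Y,\qquad U=X\oplus\lambda\underline Y=u+\sum_{k\ge1}U_k\lambda^k \tag{3}$$
determine $X,Y,U$ uniquely as power series in $\lambda$. The member of order $2m$ is
$$\sum_{k=1}^m t_kU_k=nu-\alpha,\qquad t_m\neq0, \tag{4}$$
where $\alpha$ and the $t_k$ are complex constants. The first coefficients are
$$U_1=(1-u^2)(\overline u+\underline u),$$
$$U_2=(1-u^2)\left(\overline{\overline u}(1-\overline u^2)+\underline{\underline u}(1-\underline u^2)-u(\overline u+\underline u)^2\right).$$
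Thus $m=1$ is d-P$_{\rm II}$. The hierarchy is due to Cresswell and Joshi [11], and for $\alpha=0$ it governs unitary matrix models [12].

Next we introduce the $\tau$ functions. Given variables $p_1,p_3,p_5,\dots$, put
$$\xi=\sum_{j\ \rm odd}\frac{p_jz^j}{j},\qquad e^\xi=\sum_kh_kz^k,\qquad \Delta_N=\det(h_{2i-j})_{i,j=1}^N,\qquad \tau_N=\Delta_N\prod_{k=1}^N(2k-1)!!, \tag{5}$$
with $\Delta_N=\tau_N=1$ for $N=0,-1$. Here $\Delta_N$ is the Schur function of $(N,N-1,\dots,1)$, and the hook formula gives $\tau_N=p_1^{N(N+1)/2}+\cdots$. Hence, whenever all $p_j-n$ are constants, $\tau_N$ is a monic polynomial in $n$ of degree $N(N+1)/2$. Our first result is the following, where $[\lambda^k]$ denotes the coefficient of $\lambda^k$.

**(A)** *Equation (4) has a rational solution if and only if $\alpha$ is an integer, and this solution is unique. It is $0$ for $\alpha=0$. For $\alpha=\pm(N+1)$, $N\ge0$, it is*
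$$u=\pm\left(\frac{\overline\tau_{N+1}\underline\tau_N}{\tau_{N+1}\tau_N}-1\right),\qquad p_j=n-\sum_{k=1}^mt_k\,[\lambda^k]\left(\frac{1+\lambda}{1-\lambda}\right)^j. \tag{6}$$
*There are no other algebraic solutions. For every $\alpha$ there is exactly one formal Laurent series in $1/n$ solving (4), and it diverges unless $\alpha$ is an integer.*

For $m=1$, formula (6) is that of [6]. For $m=2$, with $x=n-2t_1-2t_2$, it gives $\tau_1=x$ and $\tau_2=x^3-x+4t_1+16t_2$.

The second result contains two parameters $b$ and $r$. Let $e_k=1$ for odd $k$ and $e_k=1+r$ for even $k$. Starting from $a_0=n$, define $a_k(n,r)$ by
$$\begin{aligned}e_k\,a_k(n,r)={}&b\left(a_{k-1}(n+\tfrac12,-r)-a_{k-1}(n-\tfrac12,r)\right)\\&+\sum_{i+j=k-2}\left(1+(-1)^ir\right)a_i\!\left(n-1-\tfrac j2,\,r\right)a_j\!\left(n+1+\tfrac i2,\,(-1)^ir\right).\end{aligned} \tag{7}$$
This is the discrete analog of (2).

**(B)** *The $a_k$ are polynomials in $n,b,r$, and they are even in $r$ when $k$ is even. For $k\geq2$ they satisfy*
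$$a_k(n+1,r)-a_k(n-1,r)=4(k-1)a_{k-2}(n,r). \tag{8}$$
*If $p_{2k+1}=n+b^2\sum_{l=0}^{k-1}r^{2l}$, then for every $N\geq1$*
$$\tau_N=\det\left(a_{i+j}\left(n+\tfrac{j-i}2,\,(-1)^ir\right)\right)_{i,j=0}^{N-1}. \tag{9}$$

The first entries are
$$a_1=b,\qquad a_2=n^2-1,\qquad a_3=b(4n-3r),\qquad a_4=2n(n^2-4)+5b^2,$$
$$a_5=b(16n^2-24rn+15r^2-25),\qquad a_6=5(n^2-1)(n^2-9)+50b^2n.$$
To compare with [5], take $b=2\nu$ and $r=-\sigma$ with $\sigma=\pm1$. The $p_j$ of (B) are then those of (6) for $m=1$ and $t_1=-\nu^2$, with $n$ replaced by $n-2\nu^2$. Equation (4) becomes
$$\overline u+\underline u=\frac{(2-\nu^{-2}n)u+\nu^{-2}(N+1)}{1-u^2},$$
which is equation (19) of [5], and (9) becomes the determinant (23) of that paper. The entry called $a_{2l+1}(n,\sigma)$ there is our $a_{2l+1}(n,(-1)^{l+1}\sigma)$.

Both proofs use three bilinear identities. Relations of this type are familiar in soliton theory, and special cases occur in [5,6,9], but we derive what we need. A superscript $[w]$ denotes the Miwa shift $p_j\to p_j+w^j$, and $[v,w]$ denotes two such shifts. They are performed before the $p_j$ are specialized, after which $[1]$ is the shift $n\to n+1$. Let $\mathcal P$ be the linear functional on polynomials in $w$ that sends $w^j$ to $p_j$ for odd $j$ and to $0$ for even $j$. With $f=\tau_{N+1}$, $g=\tau_N$ and $N\ge0$, the identities are
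$$(w-v)\,fg^{[v,w]}=w\,f^{[v]}g^{[w]}-v\,f^{[w]}g^{[v]}, \tag{10}$$
$$\mathcal P\left(f^{[w]}g^{[-w]}\right)=(N+1)fg, \tag{11}$$
$$\mathcal P\left(w\,g^{[w]}g^{[-w]}\right)=\tau_{N+1}\tau_{N-1}. \tag{12}$$

To prove them, note that the shift $[w]$ multiplies $e^\xi$ by $(1+wz)(1-w^2z^2)^{-1/2}$. An even factor with constant term 1 only adds earlier rows to later rows of $\Delta_N$, and so leaves it unchanged. Let $P_N(z)$ be the determinant $\Delta_{N+1}$ with its last row replaced by $(1,z,\dots,z^N)$. Subtracting from each column $1/z$ times the next gives the first of the following formulas, and expanding along the last and first rows gives the second:
$$P_N(z)=z^N\Delta_N^{[-1/z]},\qquad P_N(0)=(-1)^N\Delta_{N-1}. \tag{13}$$
The coefficient of $z^{2i-1}$ in $\psi_N=P_Ne^\xi$ is the same determinant with last row $(h_{2i-j})_j$. The odd part of $\psi_N$ therefore starts with $\Delta_{N+1}z^{2N+1}$.

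It follows that the polynomial
$$\Delta_{N+1}(1+vz)P_N^{[v]}-v\Delta_N^{[v]}P_{N+1}-\Delta_{N+1}^{[v]}P_N$$
has degree at most $N$, and that its product with $e^\xi$ contains none of $z,z^3,\dots,z^{2N+1}$. These $N+1$ linear conditions have determinant $\Delta_{N+1}\ne0$, so the polynomial vanishes. Putting $z=-1/w$ gives (10).

For the other two identities we take the coefficient of $z^{2N}$ in
$$\psi_M'(z)\psi_N(-z)=\left(P_M'(z)+\xi'(z)P_M(z)\right)P_N(-z).$$
In terms of even and odd parts, the even part of the left side is $(\psi_M^{\rm o})'\psi_N^{\rm e}-(\psi_M^{\rm e})'\psi_N^{\rm o}$. The coefficient is thus $0$ for $M=N+1$, and $(-1)^N(2N+1)\Delta_{N+1}\Delta_{N-1}$ for $M=N$. On the right side we use (13) and the fact that $\mathcal P(H)$ is the constant term of $z\xi'(z)H(1/z)$. The two cases give (11) and (12).

We can now show that (6) solves (4). Taking $v=-w$ in (10), we find
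$$f^{[w]}g^{[-w]}+f^{[-w]}g^{[w]}=2fg. \tag{14}$$
If we change the signs of $v,w$ in (10) and then apply $[v,w]$, we obtain
$$(w-v)f^{[v,w]}g=wf^{[w]}g^{[v]}-vf^{[v]}g^{[w]}.$$
Put $\phi=f/g$ and $\langle x,y\rangle=(x-y)/(x+y)$. Dividing the difference of the last equation and (10) by their sum gives the lattice modified KdV equation
$$\frac{w-v}{w+v}\,\langle\phi^{[v,w]},\phi\rangle=\langle\phi^{[w]},\phi^{[v]}\rangle. \tag{15}$$

Specialize the $p_j$ as in (6) and put $w=(1+\lambda)/(1-\lambda)$. By (14), the function (6) with the upper sign is $u=\langle\overline\phi,\underline\phi\rangle$. Consider
$$X=\langle\phi^{[w]},\underline\phi\rangle,\qquad Y=\langle\overline\phi,\phi^{[-w]}\rangle.$$
Equation (15), for the pairs $(1,w)$ and $(-1,-w)$, gives $\lambda\overline X=\langle\phi^{[w]},\overline\phi\rangle$ and $\lambda\underline Y=\langle\underline\phi,\phi^{[-w]}\rangle$. Since $\langle x,y\rangle\oplus\langle y,z\rangle=\langle x,z\rangle$, these $X$ and $Y$ are the series defined by (3). Therefore
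$$U=\langle\phi^{[w]},\phi^{[-w]}\rangle=\frac{f^{[w]}g^{[-w]}-f^{[-w]}g^{[w]}}{2fg}. \tag{16}$$
This is an odd polynomial in $w$, so our choice of the $p_j$ gives $\mathcal P(U)=nu-\sum t_kU_k$. By (11) we also have $\mathcal P(U)=N+1$. This proves (4) for $\alpha=N+1$. The remaining integers follow because each $U_k$ is odd in $u$.

We turn to uniqueness. By induction in (3), $U_k$ is a polynomial in $u(n-k),\dots,u(n+k)$ of total degree at most $2k+1$. For constant $u$, solving (3) gives
$$U=\frac{(1+\lambda)u}{\sqrt{(1-\lambda)^2+4\lambda u^2}}.$$
The coefficients of the terms of degree $2k+1$ in $U_k$ therefore add up to $(-1)^k\binom{2k}{k}\neq0$. If a formal Laurent series $u$ in $1/n$ had degree $d\ge1$ in $n$, the two sides of (4) would have the different degrees $(2m+1)d$ and $d+1$. Hence a formal solution lies in $\mathbb C[[1/n]]$. The equation $u=(\alpha+\sum t_kU_k)/n$ now determines its coefficients one after another. There is thus exactly one formal solution,
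$$u=\frac{\alpha}{n}+O(n^{-2}), \tag{17}$$
and at most one rational solution.

To show that $\alpha$ must be an integer we need a Lax pair. We obtain it by the usual truncation procedure for the Ablowitz–Ladik problem [13]. Put $\lambda=\zeta^2$ and
$$L=\begin{pmatrix}\zeta&u\\u&1/\zeta\end{pmatrix},\qquad \Pi=\frac1{1+\lambda X\underline Y}\begin{pmatrix}\zeta\underline Y\\1\end{pmatrix}\begin{pmatrix}\zeta X&1\end{pmatrix}=\begin{pmatrix}\delta&\zeta\beta\\\zeta\gamma&1-\delta\end{pmatrix}.$$
By (3), $L$ maps the column vector in $\Pi$ to a multiple of its upshift, and the upshifted row vector times $L$ is a multiple of the row vector. Since $\Pi$ is a projector, $\overline\Pi L=L\Pi$. Let subscripts on $\beta,\gamma,\delta$ denote coefficients of powers of $\lambda$. The $(2,1)$ entry of this relation, together with $U=\gamma+\lambda\beta$, gives
$$U_k=\overline\gamma_{k-1}+\beta_{k-1}-u(\delta_k+\overline\delta_k). \tag{18}$$

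Let $E_1,E_2$ be the diagonal matrix units, and let $W_k$ be the part of $\lambda^{-k}\Pi$ containing the negative powers of $\zeta$. The matrix $\overline W_kL-LW_k$ contains no positive power of $\zeta$. Because $\overline\Pi L=L\Pi$, it can also be computed from the discarded part of $\lambda^{-k}\Pi$. This shows that its only negative power is the term $\zeta^{-1}(\overline\delta_k-\delta_k)E_2$. For $V_k=W_k-\delta_kE_2$ we then find
$$\overline V_kL-LV_k=\begin{pmatrix}0&u\delta_k-\beta_{k-1}\\ \overline\gamma_{k-1}-u\overline\delta_k&0\end{pmatrix}.$$
With the Pauli matrices $\sigma_1,\sigma_3$, define
$$A=(n-\tfrac12)\sigma_3+2\sum_{k=1}^mt_k\left(V_k(\zeta)-\sigma_1V_k(1/\zeta)\sigma_1\right)+\frac{2\alpha}{\zeta-1/\zeta}\,\sigma_1 .$$
Using (18) and $\sigma_1L(1/\zeta)\sigma_1=L(\zeta)$, we obtain
$$\overline AL-LA-\zeta\partial_\zeta L=2\left(\sum_kt_kU_k-nu+\alpha\right)\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{19}$$

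Now let $u$ be a rational solution and fix $c\in\mathbb C$. Choose an integer $M>0$ so large that $A$ is regular at $n=c\pm M$, and that $1+u$ has neither zeros nor poles at the points $c+j$ with $j\in\mathbb Z$, $|j|\ge M$. The key fact is that the product
$$T=L(n+M-1)\cdots L(n-M)=\zeta^{-2M}E_2+\dots+\zeta^{2M}E_1 \tag{20}$$
is regular at $n=c$, whatever singularities its factors have.

Indeed, (19) gives $\zeta\partial_\zeta T=A_+T-TA_-$, where $A_\pm=A(n\pm M)$. The expansions of $A_\pm$ at $\zeta=0$ begin with $2t_m\zeta^{-2m}E_2$. They can therefore be diagonalized formally in the standard way [14]. Successive gauge transformations $1+\zeta^j\cdot(\text{off-diagonal matrix})$ remove the off-diagonal terms, and a diagonal exponential then removes the positive powers of $\zeta$. This yields formal series $R_\pm=1+O(\zeta)$ and diagonal matrices $\Lambda_\pm=2t_m\zeta^{-2m}E_2+\cdots$, polynomial in $1/\zeta$, such that
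$$\zeta\partial_\zeta R_\pm=A_\pm R_\pm-R_\pm\Lambda_\pm.$$
The construction divides only by $2t_m$ and by positive integers. All coefficients of $R_\pm$ are therefore regular at $n=c$.

The matrix $\Theta=R_+^{-1}TR_-$ satisfies $\zeta\partial_\zeta\Theta=\Lambda_+\Theta-\Theta\Lambda_-$. Each of its entries is a formal Laurent series solving an equation $\zeta x'=qx$, with $q$ a polynomial in $1/\zeta$. Such a series vanishes if $q$ has a pole, and is a multiple of a single power of $\zeta$ otherwise. So $\Theta$ is diagonal with monomial entries. The lowest term of (20) gives $\Theta_{22}=\zeta^{-2M}$. Since $\det T$ does not depend on $\zeta$, we get $\Theta_{11}=\zeta^{2M}\det T$. Hence
$$T=\zeta^{-2M}R_+E_2R_-^{-1}+O(\zeta^{2M}).$$
Every coefficient of $T$ below $\zeta^{2M}$ is thus regular at $n=c$. The only remaining coefficient is the constant $E_1$, so $T$ is regular.

At $\zeta=1$ the matrix $T$ multiplies the vector $(1,1)^{\rm T}$ by $\prod_{j=-M}^{M-1}(1+u(n+j))$, and this product must be regular at $n=c$. Counting multiplicities, $1+u$ therefore has at least as many zeros as poles in each class $c+\mathbb Z$. By (17) its total numbers of zeros and poles agree, so equality holds in every class. We may thus write
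$$1+u=\prod_i\frac{n-x_i}{n-y_i},\qquad y_i-x_i\in\mathbb Z.$$
Comparison with (17) gives $\alpha=\sum_i(y_i-x_i)\in\mathbb Z$.

The last assertions of (A) follow by continuation. Equation (4) is linear in $u(n+m)$, with coefficient $t_m\prod_{j=0}^{m-1}(1-u(n+j)^2)$, and the constants $\pm1$ are not solutions. A solution meromorphic in a left half-plane therefore extends meromorphically to $\mathbb C$. If it is a branch of an algebraic function, the extension is single-valued and hence rational. If it is the sum of a convergent series (17), the extension agrees with that sum near infinity by the identity theorem, and is again rational. This completes the proof of (A).

We come to the Casorati determinant (9). We shall expand the generating series of the $a_k$ in a continued fraction and follow the quadratic equation satisfied by its successive tails. For ordinary Hankel determinants this is a known method [15]. Here the series must be taken noncommutative.

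From now on the $p_j$ are those of (B). Let $\theta$ be the automorphism $n\to n+1$, $r\to-r$ of $\mathbb Q(n,b,r)$, and let upper and lower bars denote $\theta$ and $\theta^{-1}$. The $\tau_N$ are even in $r$, so this agrees with the earlier notation. We work with formal Laurent series in a symbol $S$ obeying $Sc=\overline cS$. For $K=\sum_{k\ge0}K_kS^k$ with $K_k=a_k(n+k/2,r)$, the recursion (7) and the condition $a_0=n$ become the Riccati equation
$$\tfrac12(QK+KQ)=Qn+b(SK-KS)+KQS^2K,\qquad Q=1+r. \tag{21}$$

To any series $K=\sum_{k\ge0}K_kS^k$ we associate the upper triangular matrix $K(i,j)=\theta^iK_{j-i}$, $i,j\in\mathbb Z$. This correspondence respects products. Put
$$D_N(K)=\det\left(K(-i,j)\right)_{i,j=0}^{N-1},\qquad D_0=1.$$
For the solution of (21), this is the right side of (9). Whenever $\phi=K_0\ne0$, we define the tail $\widetilde K$ by
$$\phi K^{-1}\phi=\phi-K_1S-S\widetilde KS. \tag{22}$$
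Thus $\widetilde K(-i,j)=-(\theta^{-i-1}\phi)\,K^{-1}(-i-1,j+1)\,(\theta^{j+1}\phi)$ for $i,j\ge0$. The section of $K$ on the indices $|l|<N$ has determinant $\prod_{|l|<N}\theta^l\phi$, and its inverse is the corresponding section of $K^{-1}$. Jacobi's theorem on complementary minors gives
$$D_N(K)=(-1)^{N-1}\prod_{|l|<N}\theta^l\phi\;\det\left(K^{-1}(-i-1,j+1)\right)_{i,j=0}^{N-2}=\phi\,D_{N-1}(\widetilde K). \tag{23}$$

We now place (21) in a sequence of equations. For $N\ge0$ put
$$\rho=(-1)^Nr,\qquad Q=1+\rho,\qquad \phi_N=\frac{\tau_{N+1}}{\tau_N},\qquad B_N=b\frac{\tau_N^{[-\rho]}}{\tau_N},\qquad C_N=b\frac{\tau_N^{[\rho]}}{\tau_N},$$
with $\phi_{-1}=1$, and consider
$$\tfrac12(QK+KQ)=Q\phi_N+B_NSK-KSC_N+KS\frac{\overline Q}{\phi_{N-1}}SK. \tag{24}$$
For $N=0$ this is (21). Comparing coefficients shows that (24) has a unique power series solution $K^{(N)}$. If we drop the index $N$ on $\phi,B,C$, its first coefficients are $K_0=\phi$ and $K_1=B\overline\phi-\phi\overline C$. We claim that the tail of $K^{(N)}$ is $K^{(N+1)}$.

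Multiply (24) by $\phi K^{-1}$ on the left and by $K^{-1}\phi$ on the right. With $Z=K_1S+S\widetilde KS$ the result is
$$\tfrac12(QZ+ZQ)=K_1S+Z\frac Q\phi Z-Z\frac B\phi S\phi+\phi S\frac C\phi Z+\phi S\frac{\overline Q}{\phi_{N-1}}S\phi.$$
The terms of first order in $S$ cancel, since $Q+\overline Q=2$. Multiplying by $S^{-1}$ on both sides, we obtain
$$\tfrac12(\overline Q\widetilde K+\widetilde K\overline Q)=\omega+\widetilde BS\widetilde K-\widetilde KS\widetilde C+\widetilde KS\frac Q\phi S\widetilde K, \tag{25}$$
where
$$\begin{aligned}\phi\widetilde B&=Q\underline K_1+\underline\phi C=(1+\rho)\underline B\phi-\rho\,\underline\phi C,\\ \phi\widetilde C&=B\overline\phi-QK_1=(1+\rho)\phi\overline C-\rho B\overline\phi,\\ \phi\,\omega&=Q\underline K_1K_1-\underline K_1B\overline\phi+\underline\phi CK_1+\overline Q\,\underline\phi\,\phi\,\overline\phi/\phi_{N-1}.\end{aligned} \tag{26}$$

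Here $\underline B=bg^{[-1,\rho]}/\underline g$ and $\overline C=bg^{[1,-\rho]}/\overline g$. Identity (10), for $(v,w)=(-1,\rho)$ and $(1,-\rho)$, turns the first two lines of (26) into
$$\widetilde B=bf^{[\rho]}/f=B_{N+1},\qquad \widetilde C=bf^{[-\rho]}/f=C_{N+1}.$$
To identify $\omega$, we multiply those two lines together and use the third:
$$\widetilde B\widetilde C+\frac{Q\omega}{\phi}=\frac{\overline\phi\,\underline\phi}{\phi^2}\left(BC+(1-r^2)\frac{\phi}{\phi_{N-1}}\right). \tag{27}$$
For the present $p_j$ and an even polynomial $F$ we have
$$\mathcal P(wF)=nF(1)+b^2\,\frac{F(1)-F(r)}{1-r^2}.$$
Identity (12) therefore reads
$$B_NC_N+(1-r^2)\frac{\phi_N}{\phi_{N-1}}=\left(b^2+(1-r^2)n\right)\frac{\overline\tau_N\underline\tau_N}{\tau_N^2}. \tag{28}$$
Inserting (28) for $N$ and $N+1$ in (27) gives $\omega=\overline Q\phi_{N+1}$. So (25) is exactly (24) with $N$ replaced by $N+1$, as claimed. Iterating (23), we find $D_N(K^{(0)})=\phi_0\phi_1\cdots\phi_{N-1}=\tau_N$. This proves (9) as an identity of rational functions.

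It remains to prove the properties of the entries. Polynomiality is needed before we can put $r=\pm1$, because (7) divides by $1+r$. We return to $Q=1+r$ and let a star denote the substitution $r\to-r$. Put
$$y=\tfrac14S^{-2}-n,\qquad W=SK-\tfrac12S^{-1},\qquad W^\dagger=S^{-1}WS.$$
Then $y$ commutes with $r$, we have $y^\dagger=y+1$, and (21) becomes
$$W^\dagger Q^*W+b(W-W^\dagger)=Qy. \tag{29}$$
The commutator $E=Wy-yW$ consequently satisfies
$$E^\dagger Q^*W+W^\dagger Q^*E+b(E-E^\dagger)=0.$$
If $E$ had a nonzero lowest term $cS^k$, the left side would have the nonzero lowest term $-\frac12\underline c\,(\theta^kQ^*+Q)S^{k-1}$. Hence $E=0$. The coefficient of $S^{k-1}$ in $E$ is $\frac14(\overline K_k-\underline K_k)-(k-1)\overline K_{k-2}$, and its vanishing is (8).

The map $c\mapsto c+\underline c$ is bijective on $\mathbb Q[n]$. So $y$ has a unique square root $y^{1/2}=\frac12S^{-1}+\cdots$ with coefficients in $\mathbb Q[n]$. It contains only odd powers of $S$, and thus anticommutes with $r$. The same uniqueness argument gives $(y^{1/2})^\dagger=y^{1/2}(1+1/y)^{1/2}$.

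The lowest coefficient of a series commuting with $y$ is fixed by $\theta^2$, and hence independent of $n$. Subtracting lowest terms successively, we can write
$$W=\Phi(y)+\Psi(y),\qquad \Phi=-y^{1/2}+\cdots,\qquad \Psi=O(1/y).$$
Here $\Phi$ contains the half-integer powers of $y$ and $\Psi$ the integer ones, with coefficients in $\mathbb Q(b,r)$ written on the left. We now regard $\Phi$ and $\Psi$ as ordinary commuting series, and use subscripts $\pm$ for $y\to y\pm1$. Equation (29) splits into
$$Q\Phi^*_+\Phi^*+Q^*\Psi^*_+\Psi+b(\Psi-\Psi_+^*)=Qy, \tag{30a}$$
$$Q\Phi_+^*\Psi^*+Q^*\Psi_+^*\Phi+b(\Phi-\Phi_+^*)=0. \tag{30b}$$
In terms of $\mu=Q^*\Psi-b$ and $\kappa=Q^*\Psi^*_++b$ these read
$$(1-r^2)(\Phi\Phi_+)^*+\kappa\mu=(1-r^2)y-b^2,\qquad \Phi\kappa=-(\Phi_+\mu)^*.$$

The second relation shows that $\Phi\Phi_+\kappa\mu$ is even in $r$. Multiplying the first by $\Phi\Phi_+$, we see that $\Phi\Phi_+$ is even too. The series $\chi=\Phi/\Phi^*=1+O(1/y)$ thus satisfies $\chi\chi_+=1$. A first nonzero correction $cy^{-j}$ in $\chi$ would contribute $2cy^{-j}$ to this product, so $\chi=1$. Since $\Phi$ collects the odd powers of $S$ in $W$, we conclude that $a_k$ is even in $r$ for even $k$.

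Polynomiality follows by induction. For odd $k$ it is immediate from (7). For even $k$, (7) shows that $(1+r)a_k$ is a polynomial. By evenness so is $(1-r)a_k$, and hence so is their sum. This completes the proof of (B).

Equations (30) can also be solved explicitly, which gives the discrete counterpart of the generating function of [4]. Put $G=1/\Phi$, $\Gamma=\Psi/\Phi$ and $H=b(\Gamma-\Gamma^*_+)/Q$. Dividing (30b) and its starred version by $\Phi\Phi_+$, we obtain the linear relations
$$Q\Gamma^*+Q^*\Gamma_+^*=Q^*\Gamma+Q\Gamma_+=b(G-G_+). \tag{31}$$
With their help (30a), divided by $\Phi\Phi_+$, takes either of the forms
$$1-\Gamma\Gamma^*=G(yG_+-H),\qquad 1-\Gamma_+\Gamma_+^*=G_+(yG-H).$$
Shifting the second one down and comparing it with the first, we find another linear equation,
$$yG_+-(y-1)G_-=H-H_-. \tag{32}$$

Write $G=\int_0^\infty e^{-(y-1/2)s}\,\widehat G(s)\,ds$, and similarly for $\Gamma$ and $H$, with the integrals taken term by term in powers of $s$. Put $z=\tanh(s/2)$. Then (31) gives
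$$\widehat\Gamma=\frac{bz}{1-rz}\,\widehat G,\qquad \widehat H=\frac{b^2z(1-e^{-s})}{1-r^2z^2}\,\widehat G,$$
and (32) becomes
$$\frac{\widehat G'}{\widehat G}=-\frac12\coth s+\frac{b^2z^2}{1-r^2z^2}.$$
The integration constant is fixed by $G=-y^{-1/2}+\cdots$. Thus $\widehat G=-\Omega$, where
$$\Omega(s)=\frac1{\sqrt{\pi\sinh s}}\exp\left(b^2\int_0^s\frac{\tanh^2(t/2)\,dt}{1-r^2\tanh^2(t/2)}\right).$$
With $I[F]=\int_0^\infty F\,\Omega\,e^{-(y-1/2)s}ds$, the relation $W=(1+\Gamma)/G$ gives the generating function
$$S\sum_{k\geq0}a_k\left(n+\tfrac k2,r\right)S^k=\frac12S^{-1}+\frac{I\left[bz/(1-rz)\right]-1}{I[1]}. \tag{33}$$
The quotient is to be expanded in powers of $y^{-1/2}$, with coefficients on the left, before $y=\frac14S^{-2}-n$ is substituted. For d-P$_{\rm II}$, where $r^2=1$ and $b=2\nu$, the weight reduces to
$$\Omega=(\pi\sinh s)^{-1/2}\,e^{2\nu^2(\sinh s-s)}.$$

In this letter we have classified the rational solutions of the d-P$_{\rm II}$ hierarchy, for every order and all values of the coefficients with $t_m\ne0$. For the first member we have also obtained the discrete versions of the Hankel formula, of its quadratic recursion and of its generating function. The parameter $r$ takes (9) beyond d-P$_{\rm II}$. For $r\ne0,\pm1$ the series $e^\xi$ equals $(1+z)^{n+c}(1+rz)^{-c/r}$ up to an even factor, where $c=b^2/(1-r^2)$. For $r=0$ it becomes $(1+z)^{n+b^2}e^{-b^2z}$. Up to normalization and changes of variables, these are the specializations that give the Umemura polynomials of P$_{\rm VI}$ and P$_{\rm III}$ [16], while $r=\pm1$ gives those of P$_{\rm V}$ [7]. The single recursion (7) therefore covers all three families. We do not know whether the $\tau$ functions (6) with $m\ge2$ admit a determinant of similar shape.

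**References.**

[1] A.I. Yablonskii, Vesti Akad. Navuk BSSR, Ser. Fiz. Tekh. Navuk 3 (1959) 30; A.P. Vorob'ev, Differ. Equations 1 (1965) 58.

[2] H. Airault, Stud. Appl. Math. 61 (1979) 31; P.A. Clarkson and E.L. Mansfield, Nonlinearity 16 (2003) R1.

[3] K. Kajiwara and Y. Ohta, J. Math. Phys. 37 (1996) 4693.

[4] K. Iwasaki, K. Kajiwara and T. Nakamura, J. Phys. A 35 (2002) L207.

[5] J. Satsuma, K. Kajiwara, B. Grammaticos, J. Hietarinta and A. Ramani, J. Phys. A 28 (1995) 3541. Equation numbers refer to arXiv:solv-int/9412007.

[6] K. Kajiwara, K. Yamamoto and Y. Ohta, Phys. Lett. A 232 (1997) 189.

[7] M. Noumi and Y. Yamada, Phys. Lett. A 247 (1998) 65; T. Masuda, Y. Ohta and K. Kajiwara, Nagoya Math. J. 168 (2002) 1.

[8] P.A. Clarkson, C. Dunning and B. Mitchell, *Discrete equations from Bäcklund transformations of the fifth Painlevé equation*, arXiv:2602.09756.

[9] A.P. Veselov and R. Willox, J. Phys. A 48 (2015) 205201.

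[10] K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, Funkcial. Ekvac. 44 (2001) 291.

[11] C. Cresswell and N. Joshi, J. Phys. A 32 (1999) 655.

[12] V. Periwal and D. Shevitz, Phys. Rev. Lett. 64 (1990) 1326; T. Chouteau and S. Tarricone, SIGMA 19 (2023) 030.

[13] M.J. Ablowitz and J.F. Ladik, J. Math. Phys. 16 (1975) 598.

[14] W. Wasow, *Asymptotic expansions for ordinary differential equations* (Interscience, New York 1965).

[15] R.A. Sulanke and G. Xin, Adv. Appl. Math. 40 (2008) 149; X.-K. Chang, X.-B. Hu and G. Xin, SIAM J. Discrete Math. 29 (2015) 667.

[16] T. Masuda, Funkcial. Ekvac. 46 (2003) 121; K. Kajiwara and T. Masuda, Phys. Lett. A 260 (1999) 462.
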